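# A Hurwitz Theorem and the Identities of the Quantum Octonions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define $q$-trialities in a braided category by a single composition law, and show that their quantum dimension is $1$, $2$, $[3]+1$ or $[7]+1$. The quantum octonions of Benkart and Pérez-Izquierdo give the universal example of the last kind. Their product, form and R-matrix generate all homomorphisms between tensor products of the three 8-dimensional $U_q(\mathrm D_4)$-modules, and we determine all relations among these generators. This presentation holds over every commutative ring and for every value of $q$.

## Introduction

Benkart and Pérez-Izquierdo [BP] built an algebra $\mathbb O_q$ from the natural and spin representations of $U_q(\mathrm D_4)$. For $q$ not a root of unity and characteristic different from 2 and 3, they proved that $\mathbb O_q$ satisfies a $q$-Principle of Local Triality and a $q$-composition law, and they found several further identities. We show that the composition law accounts for all the identities of $\mathbb O_q$ and recovers the quantum group.

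We first prove a Hurwitz theorem for $q$-trialities (Thm. 2.4). Our main result (Thm. 3.5) then presents the category of tensor products of the three 8-dimensional modules by generators and relations over $\mathbb Z[q^{\pm1/2}]$, with an explicit basis of invariants. It remains true after any specialization, including roots of unity and characteristic 2. Consequently every faithful $q$-triality of octonion type satisfies all the identities of $\mathbb O_q$ (Cor. 7.1), and the $q$-Principle of Local Triality has a converse (Cor. 7.3).

Presentations of this kind were asked for by Kuperberg [Ku], who settled rank 2. Types A, C and B are treated in [CKM], [BERT] and [BER], and the last of these papers notes that the web category for $so_8$ has not appeared. In type D, Bodish and Wu [BW] present the category generated by exterior powers, without spin modules. McNamara and Savage [MS] include spin modules and obtain a full functor from an interpolating category. Corollary 7.2 solves Kuperberg's problem for $\mathrm D_4$.

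Diagrammatic proofs of Hurwitz's theorem go back to Rost [Ro] and Boos; see [We], and [St] for a braided version with a symmetric form. Westbury [We] asked for such a proof for trialities, together with the additional relations in each case. Holland and Sparling [HS] also use a three-coloured calculus for ordinary trialities, and we claim nothing new for the list of dimensions at $q=1$. Composition algebras in symmetric tensor categories are studied in [ER]. Our basis adapts the light ladders of Elias [El], and relations between rungs like (1.6) occur in Wenzl's work [Wz]. We do not give presentations for the trialities of smaller dimension.

## §1. Preliminaries on $q$-Trialities

### Diagrams

Let $\mathbf K$ be a commutative ring, $u\in\mathbf K$ a unit, $q=u^2$, and $[n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}$. We work in a $\mathbf K$-linear braided monoidal category with braiding $c$, and write $XY$ for $X\otimes Y$. Diagrams are read upwards, and in $c$ the strand from the lower left passes over.

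A subscript gives the position at which a morphism acts, so that $c_2=1\otimes c$ on three factors. Superscripts give *colours* in $\{1,2,3\}$, and are omitted when the source and target determine them. Unless stated otherwise, $\{i,j,k\}=\{1,2,3\}$.

**Definition 1.1.** Suppose we are given objects $X_1,X_2,X_3$, morphisms $\cap:X_iX_i\to\mathbf 1$ and $\cup:\mathbf 1\to X_iX_i$ satisfying both zigzag identities, and six products $m:X_iX_j\to X_k$ with $\cap m_1=\cap m_2$. Put $s=m_1\cup_2=m_2\cup_1:X_k\to X_iX_j$, and define $H,I:X_iX_j\to X_jX_i$ by $H=m_2s_1$ and $I=sm$. These data form a *$q$-triality* with parameters $\lambda\in\mathbf K^\times$ and $\beta\in\mathbf K$ if

- (C1) $\ \cap c=\lambda^2\cap,\quad mc=\lambda m,\quad ms=\beta$;
- (C2) $\ c=uH+u^{-1}I$ on $X_iX_j$.

It is *faithful* if $\mathrm{id}_{\mathbf 1}\ne0$ and, for each $i$, $f\otimes 1_{X_i}=0$ implies $f=0$.

For vector spaces with $u=\lambda=1$, (C2) is the linearized composition law
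$$\langle xy,zw\rangle+\langle xw,zy\rangle=\langle x,z\rangle\langle y,w\rangle .$$
Faithfulness is automatic for nonzero objects of a tensor category.

We draw $m$ and $s$ as trivalent vertices. The value of a diagram is then invariant under planar isotopy, so we may rotate identities and bend their legs up or down. A quarter turn of (C2) gives $c^{-1}=u^{-1}H+uI$. Hence inverting $c$, $u$ and $\lambda$ produces a $q^{-1}$-triality. We call this the *bar symmetry*.

Let $\Delta_r$ be the positive half twist on $r$ strands. For a diagram $f$ with $p$ inputs and $r$ outputs, let $f^\flat$ be its left-right reflection, with each $c$ remaining $c$. Then
$$\Delta_r f=\lambda^{r-p}f^\flat\Delta_p. \tag{1.2}$$
Indeed, this holds for the generators by (C1), and it is preserved by composition and tensor product. So identities may be reflected by $\flat$. They may also be reflected top to bottom, which we denote by $\dagger$.

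### Small faces

Composing (C2) with $m$ gives $mH=\tau m$, where $\lambda=u\tau+u^{-1}\beta$. The formula for $c^{-1}$ gives $\lambda^{-1}m=(u\beta+u^{-1}\tau)m$. We assume from now on that $\lambda^{-1}=u\beta+u^{-1}\tau$. This is automatic for a faithful triality over a field. It also holds for the *octonion parameters*
$$\lambda=u^{-7},\qquad\beta=[4],\qquad \tau=-[3].$$

Set $\eta_0=\beta$, $\eta_1=\tau$ and $\eta_{r+1}=-[2]\eta_r-\eta_{r-1}$. By induction,
$$u\eta_{r+1}+u^{-1}\eta_r=(-q)^r\lambda,\qquad u\eta_r+u^{-1}\eta_{r+1}=(-q)^{-r}\lambda^{-1}. \tag{1.3}$$
For the octonion parameters, $\eta_r=(-1)^r[4-r]$.

Write $E=\cup\cap$ on $X_iX_i$, and $h^{ij}=m_2s_1:X_iX_i\to X_jX_j$. Expanding $c^{-1}c=1$, and then making a quarter turn, we get
$$H^2=1+\eta_2\,sm,\qquad h^{jk}h^{ij}=\cup\cap+\eta_2h^{ik}. \tag{1.4}$$
Applying (C2) to the edge that joins the two factors on the left-hand sides below gives
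$$u\,m_2h^{jk}_1=c\,m_2c_1^{-1}-u^{-1}Hm_2\quad\text{on }X_jX_jX_i, \tag{1.5}$$
$$u\,h_2^{ji}h_1^{ij}=c_1H_2c_1^{-1}-u^{-1}H_1H_2\quad\text{on }X_iX_iX_j. \tag{1.6}$$

### The Clifford relation

Let $\Gamma_r:X_aX_b\to X_i^{\otimes r}$, with $a,b\ne i$, be an arc joining the two inputs and carrying $r$ upward legs of colour $i$. Thus $\Gamma_0=\cap$, $\Gamma_1=m$ and $\Gamma_2=h$. We write
$$T=\Gamma_3=h_1s_2=h_2s_1 .$$

Bend the inputs of (C2) upwards. This gives $c_2(\cup\otimes\cup)=uP+u^{-1}Q$, where the tree $P$ pairs legs $1,2$ and the tree $Q$ pairs legs $2,3$. Let $Q'$ be the tree of the second shape with boundary $X_iX_iX_jX_j$. Naturality and (C1) give $c_2^{-1}P=\lambda^{-1}c_1Q'$ and $c_2^{-1}Q=\lambda^{-1}Q'$. So $\cup\otimes\cup=\lambda^{-1}(uc_1+u^{-1})Q'$.

Now $Q'$ is $h$ with its inputs bent up. With $\xi=\lambda/u$, we obtain
$$c_p^{\pm1}\Gamma_r=-q^{\mp1}\Gamma_r+\xi^{\pm1}\cup_p\Gamma_{r-2},\qquad \cap_p\Gamma_r=\beta\,\Gamma_{r-2}. \tag{1.7}$$
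Capping the case $r=2$ shows that in a faithful triality every loop $\cap\cup$ has the value
$$d=\beta\,(u\lambda+u^{-1}\lambda^{-1}). \tag{1.8}$$

## §2. A Quantum Hurwitz Theorem

On $X_iX_i$ put $e=q+q^{-1}E-c$ and $\bar e=q^{-1}+qE-c^{-1}$. These are quarter turns of each other. Define
$$D=e_1\cup_2m,\qquad \bar D=\bar e_1\cup_2m\ :\ X_jX_k\to X_i^{\otimes3}.$$

**Proposition 2.1.** *In any $q$-triality, $D=\bar D$ and*
$$TH=\eta_3T-D,\qquad TI=\eta_4T+[2]D. \tag{2.2}$$

**Proof.** Expand both crossings in the identity $s_2c=c_1c_2s_1:X_iX_i\to X_iX_jX_k$ by (C2). There is a unique planar tree $t$ with this boundary, and it is a rotation of $T$. One of the four terms contains a triangle and two contain squares, so (1.4) gives
$$I_1H_2s_1=\eta_1t,\qquad H_1H_2s_1=\eta_2t+s_2,\qquad I_1I_2s_1=\eta_2t+s_2E.$$
Hence the fourth term is $H_1I_2s_1=\eta_3t-s_2e$. This term is a pentagon, and rotating it gives the first formula in (2.2). The bar symmetry gives the same formula with $\bar D$, so $D=\bar D$.

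Next, (1.2) and three applications of (1.7) give
$$Tc=\lambda^{-1}c_1c_2c_1T=-q^{-3}\lambda^{-1}T+\lambda^{-1}\xi\,(q^{-2}\cup_1-q^{-1}c_1\cup_2+\cup_2)m=-q^{-3}\lambda^{-1}T+u^{-3}D.$$
Substitute this into $TI=uTc-qTH$ and use (1.3) with $r=3$. ∎

**Lemma 2.3.** *In a faithful $q$-triality, $fm=0$ implies $f=0$.*

**Proof.** Let $f$ have source $X_i$. By (C1), $f$ kills both products with target $X_i$. The maps $H,I:X_jX_i\to X_iX_j$ both factor through one of the maps $m\otimes1$. So $(f\otimes1)c=0$ by (C2), and $f=0$. ∎

Changing the sign of the three products $X_iX_{i+1}\to X_{i+2}$ (indices modulo 3) preserves (C2) and negates $\lambda$ and $\beta$.

**Theorem 2.4.** *For a faithful $q$-triality over a field, one of the following holds.*

(a) *Every product $m$ is an isomorphism, and $d=1$.*

(b) *After a possible change of sign, there is $N\in\{2,4,8\}$ such that*
$$\lambda=u^{1-N},\qquad\beta=[N/2],\qquad d=[N-1]+1.$$

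*If $N=2$ then $mH=0$, and if $N=4$ then $H^2=1$.*

**Proof.** Suppose first that $\eta_1\eta_2\eta_4\ne0$. By (2.2), $T$ factors through $m$. The quarter turn of $H^3=H+\eta_1\eta_2I$ reads $T^\dagger T=I+\eta_1\eta_2H$. So $H$ factors through $m$, and hence so does $c$.

Write $1=fm$. Then $s=\beta f$, so $\beta\ne0$ and $sm=\beta$. Thus $m$ is invertible and $H=\epsilon I$, where $\epsilon=\tau/\beta$. A quarter turn shows that $\epsilon^2=1$. Then $\lambda^{-1}=\beta(u+\epsilon u^{-1})=\epsilon\lambda$, and (1.8) gives $d=1$.

Otherwise $\eta_n=0$ for some $n\in\{1,2,4\}$. Taking $r=n-1$ in (1.3) gives $\eta_{n-1}^2=1$ and $\lambda=\pm u^{1-2n}$, where the sign is $(-1)^{n-1}\eta_{n-1}$. Running the recurrence backwards gives $\beta=\pm[n]$ with the same sign. Put $N=2n$, and use (1.8) and (1.4). ∎

All the cases occur.

- For (a), take $X_i=\mathbf K$ and $m=(u+u^{-1})^{-1/2}$, when this scalar exists.
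- For $N=2$, grade vector spaces by the group generated by $l_1,l_2,l_3$ with $\sum l_i=0$. Braid them by the bicharacter $\chi(l_i,l_i)=q$, $\chi(l_i,l_j)=u^{-1}$. Let $X_i$ have basis vectors in degrees $\pm l_i$, and take all structure constants allowed by the grading to be $1$.
- For $N=4$, take the 2-dimensional modules $Y_1,Y_2,Y_3$ of three commuting copies of $U_q(sl_2)$, each with the Kauffman bracket braiding $u+u^{-1}E$. Let $X_i=Y_jY_k$, and let $m$ contract the common factor.

The case $N=8$ occupies the rest of the paper.

## §3. The Triality of the Quantum Octonions

### The three modules

Let $\mathbb A=\mathbb Z[u^{\pm1}]$. Let $U_{\mathbf K}$ be Lusztig's divided power form of $U_q(\mathrm D_4)$, specialized to $\mathbf K$. Modules are graded by weights, and homomorphisms preserve this grading.

Let $X_1,X_2,X_3$ be the modules $V,V_-,V_+$ of [BP, (2.6)], each with basis $x_{\pm1},\dots,x_{\pm4}$. Write $\varpi_i$ for the highest weight of $X_i$, and $\varpi_0$ for the fundamental weight at the central node. In $X_i$, the vectors $x_1$ and $x_2$ have weights $\varpi_i$ and $\varpi_0-\varpi_i$.

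We use the following facts from [BP, §§2, 5].

- Each $X_i$ has an invariant form with $\langle x_r,x_{-r}\rangle=(-1)^{r+1}q^{r-4}$ and $\langle x_{-r},x_r\rangle=(-1)^{r+1}q^{4-r}$ for $r>0$, all other values being zero. (This is $q^3+q^{-3}$ times the form used there.)
- The product $\ast$ of Table 2.7 there is a homomorphism $X_iX_{i+1}\to X_{i+2}$, and $\langle x\ast y,z\rangle=\langle x,y\ast z\rangle$.
- The product of two basis vectors is a basis vector times $\pm$ a power of $u$ whenever the sum of their weights is a weight of the target. In particular, $x_1\ast x_{-1}=u^{-3}x_{-4}$, $\ x_{-1}\ast x_1=-u^3x_4$ and $x_4\ast x_1=-u^3x_1$.
- The isometry $\jmath$, which sends $x_{\pm4}$ to $-x_{\mp4}$ and negates the other basis vectors, intertwines the graph automorphism exchanging $X_2$ and $X_3$. The product of $\mathbb O_q$ is $x\cdot y=\jmath x\ast\jmath y$.

Thus $x\ast'y=\jmath(x\cdot y)$ is a homomorphism $X_{i+1}X_i\to X_{i+2}$. Let $\cap$ be the form, let $m$ be $\ast$ or $\ast'$, and let $c$ be the inverse of the R-matrix $\check R$ of [BP]. All of these are defined over $\mathbb A$. If $y$ has weight $\mu$ and $x_1\in X_i$, then $c(y\otimes x_1)=q^{(\mu,\varpi_i)}x_1\otimes y$.

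**Proposition 3.1.** *These data form a $q$-triality with the octonion parameters.*

**Proof.** It suffices to work over $\mathbb Q(u)$. The relation $\cap c=q^{-7}\cap$ is [BP, (2.15)]. The space $\mathrm{Hom}(X_jX_i,X_k)$ is 1-dimensional, and evaluation at $x_{-1}\otimes x_1$ gives $mc=u^{-7}m$.

The space $\mathrm{Hom}(X_jX_i,X_iX_j)$ is 2-dimensional. Writing $m$ as juxtaposition, (C2) says that
$$(\cap\otimes\cap)c_2(x\otimes y\otimes z\otimes w)=u\langle xy,zw\rangle+u^{-1}\langle x,(yz)w\rangle .$$
At $(x_{-1},x_{-1},x_1,x_1)$ the left side is $u^{-1}q^6$, and the two forms on the right are $0$ and $q^6$. At $(x_{-1},x_1,x_1,x_{-1})$ the three values are $u$, $1$ and $0$. So $H$ and $I$ are independent, and (C2) holds.

Finally, $ms$ is a scalar by Schur's lemma. The two equations for $\lambda^{\pm1}$ in §1 force it to be $[4]$. ∎

### The presentation

**Definition 3.2.** Let $\mathcal T_{\mathbf K}$ be the free $\mathbf K$-linear braided monoidal category on a $q$-triality with the octonion parameters, subject to the following relations in all colourings:

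- (R1) $\ \cap\cup=[7]+1$;
- (R2) $\ c-c^{-1}=(q-q^{-1})(1-E)$ on $X_iX_i$, that is, $e=\bar e$;
- (R3) $\ h^{ji}h^{ij}=[2]\,e$;
- (R4) $\ TT^\dagger=e_1e_2e_1-e_1-e_1E_2E_1-E_1E_2e_1-[4]E_1$.

The left sides of (R3) and (R4) are a square and a hexagon. The objects of $\mathcal T_{\mathbf K}$ are *words* in $X_1,X_2,X_3$.

**Proposition 3.3.** *The relations (R1)–(R4) hold in every faithful $q$-triality with the octonion parameters. They also hold for the quantum octonions over any $\mathbf K$.*

**Proof.** (R1) is (1.8). Since $\eta_4=0$, Proposition 2.1 and Lemma 2.3 give (R2) and $Ts=[2]e_1\cup_2$. The latter is a rotation of (R3). Let $B$ be the right side of (R4), and put $Y=TT^\dagger-B$.

*We first show that $Y=0$ for the quantum octonions over $\mathbb Q(u)$.* The result over $\mathbb A$, and hence over any $\mathbf K$, then follows. Put $\varepsilon=[6]+[2]$. From (R1) and (R2) we have
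$$e\cup=\varepsilon\cup,\qquad e^2=[2]e+([5]+1)E,\qquad\cap_1e_2=\cap_2e_1 .$$
Therefore
$$\begin{aligned}\cap_1B&=(\varepsilon[2]-d)\cap_2e_1+\big(\varepsilon([5]-1)-[4]d\big)\cap_1,\\ \cap_2B&=([2]^2+[5]-1)\cap_2e_1+\big([2]([5]+1)-\varepsilon-[4]\big)\cap_1 .\end{aligned}$$
Both equal $[4][2]\cap_2e_1$, and so does $\cap_pTT^\dagger=[4]mT^\dagger$. Thus $\cap_1Y=\cap_2Y=0$.

By (1.7) and the formula for $e^2$, we have $e_1Y-[2]Y=\cup_1f$ for some $f$. Applying $\cap_1$ gives $f=0$, so $\cap_2e_1Y=0$ as well. Now
$$X_i^{\otimes3}=L(3\varpi_i)\oplus2L(\varpi_i+\varpi_0)\oplus L(\varpi_j+\varpi_k)\oplus3X_i,$$
and $\cap_1,\cap_2,\cap_2e_1$ span $\mathrm{Hom}(X_i^{\otimes3},X_i)$. So $Y$ vanishes on $3X_i$.

On the other summands $E_1=E_2=0$, and $B=e_1e_2e_1-e_1$ is the Hecke antisymmetrizer. It acts as $[2][3]$ on $L(\varpi_j+\varpi_k)$ and as zero on the rest. The same is true of $TT^\dagger$. Indeed, on $\ker m=L(\varpi_j+\varpi_k)\subset X_jX_k$ we have $TH=-T$ and $H^2=1$, and the map $T^\dagger T:X_jX_k\to X_kX_j$ equals $-[2][3]H$. So the endomorphism $T^\dagger T$ of $\ker m$ is $[2][3]$.

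*We now pass to the general case.* Work in the free category over $\mathbb A$ with only the relations (R1) and (R2) imposed. Let $\mathcal S\subset\mathrm{Hom}(X_jX_k,X_i^{\otimes5})$ be spanned by the composites of the $\Gamma_r$ with tangles of colour $i$. By the Kauffman skein relation (R2), tangles are spanned by one tangle for each Brauer diagram [Mo]. By (1.7) and induction on $r$, it follows that $\mathcal S$ is spanned by one element for each partial matching of the five outputs.

These 26 elements are independent for the octonions at $u=1$. There each is a product of forms, one for each pair, and of Clifford multiplications by the unmatched vectors. Given a linear relation, choose a minimal matching occurring in it, and substitute vectors from an orthonormal basis that coincide exactly along its pairs. Only that term survives. Hence evaluation on the quantum octonions over $\mathbb A$ is injective on $\mathcal S$.

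By (1.2), $\Gamma_5c\in\mathcal S$. In $\Gamma_5H$, use (C1) to turn over the two vertices at the ends of the rung. The rung then passes over the arc and can be lifted over the legs. So $\Gamma_5H$ is a unit times a tangle composed with $\Gamma_7$. It follows from (C2) that $\Gamma_5I=\Gamma_5sm\in\mathcal S$.

But $\Gamma_5s$ is the hexagon. So if $Y'$ denotes $Y$ rotated to have one input, then $Y'm\in\mathcal S$. It vanishes on the quantum octonions, so it is zero:
$$Y'm=0. \tag{3.4}$$
Lemma 2.3 now gives (R4) in any faithful triality. ∎

Let $\mathcal F_{\mathbf K}$ be the category of tensor products of $X_1,X_2,X_3$, with all $U_{\mathbf K}$-homomorphisms. Proposition 3.3 gives a braided monoidal functor $F:\mathcal T_{\mathbf K}\to\mathcal F_{\mathbf K}$.

**Theorem 3.5.** *For every commutative ring $\mathbf K$ and every unit $u\in\mathbf K$, the functor $F$ is an isomorphism of categories. For each word $w$, the diagrams $f_P$ of §6, indexed by the dominant paths for $w$ that end at $0$, form a basis of $\mathrm{Hom}(w,\mathbf 1)$.*

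In §§4–6 we prove that these diagrams span. We work in $\mathcal T=\mathcal T_{\mathbb A}$, on which the bar symmetry is an automorphism.

## §4. Reducing the Width of a Diagram

Let $W_n$ be the span of those composites of $c^{\pm1},\cup,\cap,s,m,h$, tensored with identities, in which no word has length greater than $n$. The formulas
$$c=c^{-1}+(q-q^{-1})(1-E)\ \text{ on }X_iX_i,\qquad c=qc^{-1}+(u^{-1}-u^3)I\ \text{ on }X_iX_j \tag{4.1}$$
allow us to switch any crossing.

**Proposition 4.2.** (a) *Every morphism between words of length at most $n$ lies in $W_n$.*

(b) *If $|v|<|w|=n$, then $\mathrm{Hom}(v,w)$ is spanned by composites $b\,r f$, where $f\in W_{n-1}$, $b$ is a braid, and $r$ is $\cup$, $s$ or $T$ tensored with identities.*

**Proof.** Let $R$ be the span of the composites in (b). It suffices to prove
$$\cap R\subset W_{n-1},\qquad mR\subset W_{n-1},\qquad hR\subset R, \tag{4.3}$$
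with $\cap,m,h$ in any position. For then, following a composite in $W_n$ that starts at a shorter word, we remain in $R$ whenever the length is $n$ and in $W_{n-1}$ otherwise. Every diagram lies in some $W_N$, so (a) and (b) follow by descent.

Consider $y\,b\,r$ with $y\in\{\cap,m,h\}$. We treat $y\ne h$ before $y=h$. Within each of these cases we treat $r\ne T$ before $r=T$, and we induct on the number of crossings of $b$. When a crossing is switched by (4.1), each error term either has fewer crossings, or has the form $(yb'r')(y'b''r)$ with $r'y'=E$ or $I$ and with fewer crossings in $b'$ and in $b''$. So we may switch crossings freely.

Arrange the strands in four layers. From top to bottom these are the strands meeting neither $r$ nor $y$, those meeting only $y$, those meeting both, and those meeting only $r$. By naturality the top layer can be moved aside. What remains is, up to braids at the two ends,
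$$(1\otimes yb')(b''r\otimes1),$$
where $b'$ braids the inputs of $y$ and $b''$ braids the outputs of $r$. By (C1) and (1.7) we can remove $b'$ and $b''$, modulo cases already treated.

If $y$ and $r$ share no strand, they commute and we are done. Otherwise $(1\otimes y)(r\otimes1)$ is as follows.

| $r$ | strands shared | $y=\cap$ | $y=m$ | $y=h$ |
|---|---|---|---|---|
| $\cup$ | 1 | $1$ | $s$ | $s_1s$ |
| $\cup$ | 2 | $d$ | – | $\beta\cup$ |
| $s$ | 1 | $m$ | $H$ or $h$ | $h_2s_1$ |
| $s$ | 2 | – | $\beta$ | – |
| $T$ | 1 | $hm_2$ | $h_1H_2$ or $h_1h_2$ | $h_3h_2s_1$ |
| $T$ | 2 | $\beta m$ | – | $h_2h_2s_1$ |

Since $H=u^{-1}c-q^{-1}I\in W_2$, only three entries need comment.

If the outputs of $h_2s_1$ all have the same colour, it is $T$. Otherwise the half turn of (1.5) gives $u\,h_2s_1=c_2^{-1}s_1c-u^{-1}s_1H\in R$.

In $h_2h_2s_1$, the factor $hh$ is a combination of $h$, $1$, $c$ and $\cup\cap$, by (1.4) and (R3). These are earlier cases.

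In $h_3h_2s_1$, write $h_3=h_3^{jl}$. By (2.2) we have $T=-TH-D$, where the two trees have their inputs in opposite orders. So, modulo earlier cases, we may assume that $h_2=h_2^{lj}$. Then (1.6) expresses $h_3h_2$ through crossings and the maps $I=sm$. These preserve $R$ by the first two inclusions in (4.3). ∎

In particular, $\mathrm{End}(\mathbf 1)$ is spanned by the identity.

## §5. The Adjoint Object

### Congruences

Let $J_n$ be the ideal spanned by morphisms that factor through a word of length less than $n$. For morphisms whose target has length $n$, we write $\equiv$ for congruence modulo $J_n$. Thus $c\equiv uH$ and $c^2\equiv q$ on $X_iX_j$, while $c^{\pm1}\equiv q^{\pm1}-e$ on $X_iX_i$.

Put $g^{ij}=h^{ij}$ for $i\ne j$, and $g^{ii}=e$.

**Lemma 5.1.** *For arbitrary colours $i,j,l$,*
$$g^{jl}g^{ij}\equiv[2]g^{il},\qquad g_2^{jl}g_1^{ij}\equiv-q^{-1}c_1c_2\,g_1^{il}\quad\text{on }X_iX_iX_j. \tag{5.2}$$
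*If $\{i,j,k\}=\{1,2,3\}$ and $l$ is arbitrary, then*
$$Hm_2g_1^{lj}+m_2g_1^{lk}:X_lX_lX_i\to X_kX_j\quad\text{factors through }X_i. \tag{5.3}$$

**Proof.** The first congruence follows from (1.4), (1.7), (R2) and (R3). There are five cases of the second.

*Case $l=i\ne j$.* By (1.6), the left side is congruent to $q^{-1}c_1c_2(c_1^{-1}-q^{-1})\equiv-q^{-1}c_1c_2e_1$.

*Case $i,j,l$ distinct.* The left side is $m_1(1\otimes T)$. Substituting $T=-TH-D$ makes it congruent to
$$-h_2^{il}H_1H_2\equiv-q^{-1}h_2^{il}c_1c_2=-q^{-1}c_1c_2h_1^{il}.$$

*Case $j=l\ne i$.* By (1.7),
$$c_1^{-1}c_2^{-1}c_3^{-1}\Gamma_4+q^3\Gamma_4=\xi^{-1}(c_1^{-1}c_2^{-1}\cup_3-qc_1^{-1}\cup_2+q^2\cup_1)\Gamma_2 .$$
Bend the first output down on the left. In each term on the left, the bent leg meets one end of the arc, so the term factors through a product $m$ and lies in $J_3$. We get $(c_2c_1-qc_1+q^2)h_2\equiv0$, that is, $c_2c_1h_2\equiv-qe_1h_2$. Now apply $\flat$.

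*Case $i=j\ne l$.* Apply $\dagger$ to the last congruence, and use $h_2c_1c_2=c_1c_2h_1$.

*Case $i=j=l$.* By (R4), $e_1e_2e_1\equiv e_1$. Hence $c_1c_2e_1\equiv(q-e_1)(q-e_2)e_1\equiv-qe_2e_1$.

For $l=i$, (5.3) is the reflection $\dagger$ of $TH+T=-D$. For $l=j$ it follows from (1.5), (C2) and $e=\bar e$. For $l=k$, exchange $j$ and $k$ in the case $l=j$, compose with $H$, and use (1.4). ∎

### A formal image

We do not wish to invert $[2]$, so we adjoin the image of $g$ formally, by a construction in the spirit of Freyd [Fr]. The objects of $\widehat{\mathcal T}$ are pairs $(Y,p)$, where $Y$ is a finite direct sum of words and $p\in\mathrm{End}(Y)$. A morphism $(Y,p)\to(Y',p')$ is a morphism $Y\to Y'$ that can be written both as $p'a$ and as $bp$. Composition is given by $(b'p')\circ(p'a)=b'p'a$. This is a braided monoidal category, and the pairs $(w,1)$ form a full subcategory isomorphic to $\mathcal T$.

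Let $Z=\bigoplus_iX_iX_i$, let $g=(g^{ij})\in\mathrm{End}(Z)$, and put $G=(Z,g)$. There are morphisms $\pi^j:X_jX_j\to G$ and $\iota^j:G\to X_jX_j$ with $\iota^l\pi^j=g^{jl}$.

An *extended word* $y$ is a word in $X_1,X_2,X_3,G$, where $G$ has length 2. Replacing each $G$ by $Z$ gives an object $\tilde y$ and morphisms $\pi:\tilde y\to y$ and $\iota:y\to\tilde y$. By construction, for every $\phi:y\to y'$, the morphism $\iota\phi$ factors through $\iota$, and $\phi\pi$ factors through $\pi$. We say that $\phi\in J_n$ if $\iota\phi\pi\in J_n$. This defines an ideal of $\widehat{\mathcal T}$.

Now (5.2) and its images under the bar symmetry and $\flat$ say that
$$\begin{gathered}\pi^j\iota^j\equiv[2],\qquad(1\otimes\pi^j)(\iota^j\otimes1)\equiv-q^{-1}c_{G,X_j}\equiv-q\,c_{X_j,G}^{-1},\\(\pi^j\otimes1)(1\otimes\iota^j)\equiv-q^{-1}c_{X_j,G}\equiv-q\,c_{G,X_j}^{-1}.\end{gathered} \tag{5.4}$$
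Evaluate $(1\otimes\pi^j\otimes1)(\iota^j\otimes\iota^j)$ using each of these two zigzags, and compose with $1\otimes c_{G,X_j}$. This gives $(\iota^j\otimes1)c_{G,G}\equiv q^2(\iota^j\otimes1)$ for every $j$. Therefore
$$c_{G,G}\equiv q^2. \tag{5.5}$$

For a dominant weight $\nu=\sum\nu_i\varpi_i$, put
$$X_\nu=X_1^{\nu_1}X_2^{\nu_2}X_3^{\nu_3}G^{\nu_0},\qquad|\nu|=\nu_1+\nu_2+\nu_3+2\nu_0 .$$
A *contraction* of $X_\nu$ is a map $\pi^j$ applied to two neighbouring letters.

**Lemma 5.6.** *Let $t:X_\nu\to yX_j$ be a composite of crossings and of the maps $\pi^l,\iota^l$. Modulo $J_{|\nu|}$, $t$ is a combination of morphisms that begin with a contraction and of morphisms $(t_0\otimes1)\alpha$. Here $\alpha$ either braids the last letter $X_j$ to the right end, or applies $\iota^j$ to the last letter $G$.*

**Proof.** Replace each crossing of two letters $X_l$ by $q^{\pm1}-\iota^l\pi^l$. By (5.4), (5.5) and $c^2\equiv q$, we may switch crossings of unlike letters and delete crossings of two $G$'s, at the cost of a unit. So we may keep the word sorted at every stage. Then $\pi^l$ and $\iota^l$ act as caps and cups on the block of letters $X_l$, while creating or using a final $G$.

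Distant caps and cups commute up to units, and (5.4) removes zigzags and circles. Hence all caps can be moved below all cups. If a cap remains, the morphism begins with a contraction. If none remains, the last output $X_j$ lies either on a through strand or on a cup, and that cup can be created first. ∎

## §6. A Spanning Set

Fix a colour $i$, and let $j<k$ be the other two. The eight weights $\mu$ of $X_i$ are listed below. We order them as listed, with the smallest first.

| $\mu$ | change of length | local map |
|---|---|---|
| $\varpi_0-\varpi_i$ | $1$ | $\pi^i:X_iX_i\to G$ |
| $\varpi_i$ | $1$ | $1:X_i\to X_i$ |
| $\varpi_0-\varpi_j-\varpi_k$ | $0$ | $\pi^km_2:X_kX_jX_i\to G$ |
| $\varpi_k-\varpi_j$ | $0$ | $m:X_jX_i\to X_k$ |
| $\varpi_j-\varpi_k$ | $0$ | $m:X_kX_i\to X_j$ |
| $\varpi_j+\varpi_k-\varpi_0$ | $0$ | $m_2\iota_1^j:GX_i\to X_jX_k$ |
| $-\varpi_i$ | $-1$ | $\cap:X_iX_i\to\mathbf 1$ |
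| $\varpi_i-\varpi_0$ | $-1$ | $\cap_2\iota_1^i:GX_i\to X_i$ |

The weight $\nu+\mu$ is dominant exactly when $X_\nu$ contains the letters required by the local map. In that case define
$$\phi_{\nu,\mu}:X_\nu X_i\to X_{\nu+\mu}$$
by braiding these letters to the right end, applying the local map, and sorting the result. We use braids in which equal letters do not cross.

Call a morphism with source $X_\nu$ *lowering* if it is a contraction or lies in $J_{|\nu|}$. Call $\psi:X_\nu X_i\to y$ *null* if $\iota\psi$ is a sum of an element of $J_{|y|}$ and of morphisms $b(\delta\otimes1)$ with $\delta$ lowering. The congruences of §5 may be applied either on the side of $X_\nu$ or on the side of $y$, and they change $\psi$ by a null morphism.

By (5.3), exchanging $j$ and $k$ in the sixth row changes $\phi_{\nu,\mu}$ only by a unit, modulo null morphisms. The same holds in the third row. To see this, apply $\dagger$ to (5.3) and bend the leg $X_i$ down. We find that $g^{kl}m_2+g^{jl}m_2H_1$, on $X_kX_jX_i$, factors through $f\otimes1$ for some $f:X_kX_j\to X_i$.

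**Lemma 6.1.** (a) *Let $v$ be a word of length $n\ge|\nu|-1$. Modulo null morphisms, every morphism $X_\nu X_i\to v$ is a sum of morphisms $b\phi_{\nu,\mu}$ with $|\nu+\mu|=n$.*

(b) *If $\delta$ is a contraction of $X_{\nu+\mu}$, then $\delta\phi_{\nu,\mu}$ is null or, modulo null morphisms, equals $b\phi_{\nu,\mu'}$ with $\mu'<\mu$ and $|\nu+\mu'|=|\nu+\mu|$.*

**Proof.** (a) The morphism factors through $\iota\otimes1$. If $n>|\nu|+1$, it lies in $J_n$. If $n=|\nu|+1$, use the isomorphism $\phi_{\nu,\varpi_i}$.

If $n=|\nu|-1$, bend the last input up to obtain $t:X_\nu\to vX_i$. By Proposition 4.2(a), $t$ is congruent to a combination of composites of $\iota$, crossings and the maps $h^{ab}=\iota^b\pi^a$. Lemma 5.6 now leads to the last two rows of the table.

Let $n=|\nu|$. By the reflection of Proposition 4.2(b), it suffices to consider $f\,r^\dagger b\,(\iota\otimes1)$, where $b$ is a braid on $n+1$ strands and $f$ is arbitrary. Switching a crossing of $b$ by (4.1) produces error terms of the same form with fewer crossings. So we may assume that the last strand lies on top, and that the inputs of $r^\dagger$ lie over the remaining strands.

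If the last strand is not an input of $r^\dagger$, the morphism is null. If it is an input, then naturality, (C1) and (1.7) reduce the morphism, modulo $J_n$, to the form $f'(1\otimes r^\dagger)(b_0\iota\otimes1)$ with $b_0$ a braid. For $r^\dagger=\cap$ this lies in $J_n$. For $r^\dagger=m$ or $T^\dagger=m_2h_1$, it has the form $f'(1\otimes m)(t\otimes1)$, with $t$ as in Lemma 5.6. That lemma leads to rows 4–6.

(b) If neither contracted letter is an output of the local map, then $\delta$ commutes past that map and the result is null. Otherwise $\delta$ joins a new letter to the last old letter of its colour. There are four possibilities.

- Row 2 gives row 1.
- Rows 4 and 5 give row 3, possibly with $j$ and $k$ exchanged.
- In row 6 we may exchange $j$ and $k$ so that the contracted new letter is the one created by $\iota$. Then (5.4) gives row 4 or row 5.
- Row 8 gives row 7, by (5.4). ∎

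A *dominant path* for $w=X_{i_1}\cdots X_{i_r}$ is a sequence $P=(\mu_1,\dots,\mu_r)$, where $\mu_p$ is a weight of $X_{i_p}$ and all partial sums are dominant. Write $\nu(P)=\sum\mu_p$. Define $f_P:w\to X_{\nu(P)}$ by
$$f_\emptyset=1,\qquad f_{(P,\mu)}=\phi_{\nu(P),\mu}\,(f_P\otimes1).$$
Order the paths $(P,\mu)$ first by $|\nu(P)+\mu|$, then by $P$, and then by $\mu$.

**Proposition 6.2.** *For every word $w$ the following hold.*

(i) *Every morphism from $w$ to a word $v$ is a sum of morphisms $bf_P$ with $|\nu(P)|\le|v|$.*

(ii) *If $\delta$ is lowering, then $\iota\delta f_P$ is a sum of morphisms $bf_{P'}$ with $P'<P$.*

**Proof.** For $\delta\in J_{|\nu(P)|}$, (ii) follows from (i), so in (ii) we need only treat contractions. We induct on the length of $w$, the empty word being trivial. Let $w=w'X_i$.

We prove (i) by induction on $n=|v|$, together with the following claim.

> Let $P$ be a path for $w'$ with $|\nu(P)|\le n+1$, and let $b:X_{\nu(P)}X_i\to v$. Then $b(f_P\otimes1)$ is a sum of morphisms $b'f_{(P',\mu)}$, whose final length is less than $n$, or is equal to $n$ with $P'\le P$. If $b$ is null, we may take $P'<P$.

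We induct on $P$. Suppose that $b$ is null. Its part in $J_n$ is covered by (i) for smaller $n$. Its other terms are covered by (ii) for $w'$ and by the claim for smaller $P$. A general $b$ reduces to the null case by Lemma 6.1(a). This proves the claim.

Given $f:w'X_i\to v$, bend the last input up and apply (i) for $w'$ with target $vX_i$. This writes $f$ as a sum of morphisms to which the claim applies, and (i) follows. Finally, (ii) follows from Lemma 6.1(b) and the null case of the claim. ∎

Taking $v=\mathbf 1$, we conclude that $\mathrm{Hom}_{\mathcal T}(w,\mathbf 1)$ is spanned by the $f_P$ with $\nu(P)=0$.

## §7. The Main Theorem and Its Consequences

**Proof of Theorem 3.5.** By bending legs, it suffices to treat $\mathrm{Hom}(w,\mathbf 1)$. Let $M$ be the number of dominant paths for $w$ that end at $0$. Since the $X_i$ are minuscule, $M$ is the multiplicity of the trivial module in $w$ over $\mathbb Q(u)$.

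By Lusztig's theory of based modules [L, §§27.1, 27.3], the lattice $w$ has a filtration by $U_{\mathbb A}$-submodules whose quotients are Weyl lattices, with the trivial ones occurring together at the top. After specialization to $\mathbf K$, each of the other quotients is generated by a vector of nonzero weight. So every invariant functional factors through the top quotient, and $\mathrm{Hom}_{U_{\mathbf K}}(w,\mathbf K)$ is free of rank $M$.

Let $x_P\in w$ be the tensor product of the basis vectors whose weights are the steps of $P$. We claim that the $M\times M$ matrix $\big(F(f_P)(x_{P'})\big)$ is invertible over $\mathbb A$.

Work over $\mathbb Q(u)$, and extend $F$ to $\widehat{\mathcal T}$ by taking images. The map $g$ kills each $L(2\varpi_i)$. By the first congruence in (5.2), its image contains $L(\varpi_0)$ only once. So $F(G)$ is a sum of $L(\varpi_0)$ and trivial modules, and all weights of $F(X_\nu)$ are at most $\nu$. It follows that $F(f_P)(x_{P'})=0$ unless every partial sum of $P'$ is at most the corresponding partial sum of $P$. Thus the matrix is triangular.

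For all $j$ and $l$, the coefficient of $x_1\otimes x_2$ in $g^{jl}(x_1\otimes x_2)$ is a unit of $\mathbb A$. For $j\ne l$ it is a product of structure constants, with the rung carrying the weight $\varpi_j-\varpi_l$. For $j=l$ we have $e(x_1\otimes x_2)=q^{-1}x_1\otimes x_2-x_2\otimes x_1$. Put $x_G=\pi^1(x_1\otimes x_2)$. Then every $\pi^j(x_1\otimes x_2)$ is a unit multiple of $x_G$, and every $\iota^l(x_G)$ is a unit multiple of $x_1\otimes x_2$ plus a multiple of $x_2\otimes x_1$.

Let $z_\nu\in F(X_\nu)$ be the tensor product of the highest weight vectors $x_1$ and $x_G$. Braids send such a tensor product to a unit times the permuted one. Let $x$ be the basis vector of weight $\mu$ in $X_i$. In each row of the table, $\phi_{\nu,\mu}(z_\nu\otimes x)$ is a unit multiple of $z_{\nu+\mu}$: the products and forms involved have unit coefficients, and in rows 6 and 8 the term $x_2\otimes x_1$ contributes nothing, for reasons of weight. So the diagonal entries are units, which proves the claim.

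Over $\mathbf K$, evaluation on the $x_P$ is therefore a surjection from $\mathrm{Hom}_{U_{\mathbf K}}(w,\mathbf K)$ onto $\mathbf K^M$. Both modules are free of rank $M$, so this map is an isomorphism and the $F(f_P)$ form a basis. Since the $f_P$ span $\mathrm{Hom}(w,\mathbf 1)$ in $\mathcal T_{\mathbf K}$, the functor $F$ is bijective on morphisms. ∎

Combining this with Proposition 3.3 gives the universal property of $\mathbb O_q$.

**Corollary 7.1.** *Every faithful $q$-triality with the octonion parameters is the image of the quantum octonion triality under a braided monoidal functor from $\mathcal F_{\mathbf K}$, which is unique on morphisms. In particular, it satisfies every identity among the products, forms, inverse forms and R-matrices of $\mathbb O_q$ that respects the three colours.*

**Corollary 7.2.** (a) *If $[2]$ is invertible in $\mathbf K$, then $\mathcal F_{\mathbf K}$ is generated by $\cap$, $\cup$ and the products, without crossings.*

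(b) *If $[4]$ is invertible in $\mathbf K$, then (C1), (C2) and (R1) already present $\mathcal F_{\mathbf K}$.*

(c) *Over $\mathbb C(u)$, the additive Karoubi envelope of $\mathcal T$ is the category of all finite-dimensional type 1 modules for $U_q(\mathrm D_4)$.*

**Proof.** For (a), use (C2) and (R3). For (b), the relation $ms=[4]$ allows $m$ to be cancelled in Proposition 2.1 and in (3.4). For (c), every irreducible module is a summand of a word. ∎

To obtain Kuperberg's form of the presentation over $\mathbb C(u)$, one adds a fourth generating object that splits the idempotent $[2]^{-1}\big(e-([6]+[2])d^{-1}E\big)$, whose image is $L(\varpi_0)$.

The $q$-Principle of Local Triality [BP, Prop. 3.12] says that $U_q(\mathrm D_4)$ preserves the product of $\mathbb O_q$. We end with its converse, under the hypotheses of [BP].

**Corollary 7.3.** *Let $\mathbf K$ be a field of characteristic other than 2 and 3, and suppose that $q$ is not a root of unity. Let a bialgebra $\mathcal B$ act on $X_1,X_2,X_3$ so that $\cap$, $\cup$ and the products are $\mathcal B$-linear. Then on any finite direct sum of words, each element of $\mathcal B$ acts as some element of $U_q(\mathrm D_4)$.*

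**Proof.** By Corollary 7.2(a), $\mathcal B$ commutes with every $U_q(\mathrm D_4)$-endomorphism of this module. The module is semisimple, so the double centralizer theorem applies. ∎

## References

[BP] G. Benkart and J. M. Pérez-Izquierdo, *A quantum octonion algebra*, arXiv:math/9801141.

[BER] E. Bodish, B. Elias and D. E. V. Rose, *Type B webs*, arXiv:2607.13252.

[BERT] E. Bodish, B. Elias, D. E. V. Rose and L. Tatham, *Type C webs*, arXiv:2103.14997.

[BW] E. Bodish and H. Wu, *Webs for the quantum orthogonal group*, arXiv:2309.03623.

[CKM] S. Cautis, J. Kamnitzer and S. Morrison, *Webs and quantum skew Howe duality*, Math. Ann. **360** (2014), 351–390.

[ER] A. Elduque and J. Rández-Ibáñez, *Composition algebras in symmetric tensor categories*, arXiv:2608.04668.

[El] B. Elias, *Light ladders and clasp conjectures*, arXiv:1510.06840.

[Fr] P. Freyd, *Representations in abelian categories*, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 95–120.

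[HS] J. Holland and G. Sparling, *Triality and the magic square of Hans Freudenthal*, arXiv:2604.09119.

[Ku] G. Kuperberg, *Spiders for rank 2 Lie algebras*, Comm. Math. Phys. **180** (1996), 109–151.

[L] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[MS] P. J. McNamara and A. Savage, *The quantum spin Brauer category*, arXiv:2504.16618.

[Mo] H. R. Morton, *A basis for the Birman–Wenzl algebra*, arXiv:1012.3116.

[Ro] M. Rost, *On the dimension of a composition algebra*, Doc. Math. **1** (1996), 209–214.

[St] R. Street, *Vector product and composition algebras in braided monoidal additive categories*, arXiv:1812.04143.

[Wz] H. Wenzl, *Dualities for spin representations*, arXiv:2005.11299.

[We] B. W. Westbury, *Hurwitz' theorem on composition algebras*, arXiv:1011.6197.
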